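\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{babel}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Symplectic Classification of the Integrable Systems\\ Arising from Separation of Variables on $S^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After reduction by the geodesic flow, every orthogonally separable coordinate system on $S^n$ gives an integrable system on the Grassmannian of oriented planes in $\R^{n+1}$. These systems are parametrised by a Stasheff polytope. For $n=3$, Nguyen, Dawson and Dullin showed that their action variables fill a triangle. We prove, for all $n\ge2$ and for every member of the family, degenerate or not, that the actions identify the image of the momentum map with the standard simplex, and that they vary continuously over the closed Stasheff polytope. We then classify the family completely: two members are related by a symplectomorphism that preserves the Liouville foliations if and only if the two coordinate systems are isometric. A complete invariant is the simplex with some marked points on its edges and a distinguished face at each corner, and the moduli space is $\overline{M}_{0,n+2}(\R)/S_{n+1}$. The classification is new already on $S^2\times S^2$. In contrast, all ellipsoidal systems of a given dimension have diffeomorphic Liouville foliations.
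\end{abstract}

\section{Introduction}\label{sec:intro}

Global symplectic classifications of integrable systems usually require strong restrictions on the singularities. Toric systems are determined by their momentum polytopes \cite{Atiyah,GS,Delzant}, and semi-toric systems by the invariants of Pelayo and V\~u Ng\d{o}c \cite{PVN}. Once hyperbolic or degenerate singularities are allowed, explicit results mostly concern one degree of freedom or the neighbourhood of a singular fibre, see, e.g., \cite{DMT,BGK}.

Separation of variables on spheres produces compact integrable systems in which all these kinds of singularities occur. The separable coordinates on $S^n$ were listed by Kalnins and Miller \cite{KM}. Sch\"obel and Veselov \cite{SV} showed that their isometry classes form the space $\overline{M}_{0,n+2}(\R)/S_{n+1}$, which is a quotient of the Stasheff polytope $K_{n+1}$. Nguyen, Dawson and Dullin \cite{NDD} reduced the corresponding systems on $T^*S^3$ to $S^2\times S^2$ and proved, case by case, that the image of the action map is always an equilateral triangle. They also determined how $SO(2)$ and $SO(3)$ symmetries appear in the degenerate cases. They observed that the ellipsoidal parameters can be read off from the position of the hyperbolic-hyperbolic point in the triangle, and asked which invariants are needed for a global symplectic classification. The quantum systems on $S^3$ are treated in \cite{DD}. For general $n$, Kerr \cite{Kerr} described the moment cone and the singular fibres for polyspherical coordinates, which are the corners of $K_{n+1}$; see also \cite{FD} for recent work on such singularities. Semi-global results on the Euler top and the Manakov top, to which the ellipsoidal cases $n=2$ and $n=3$ belong, can be found in \cite{PD,Tonkonog}.

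We treat all dimensions and all degenerations at once. Theorem~\ref{thm:simplex} replaces the triangle by a simplex. It also shows that the actions separate the fibres of the momentum map and are jointly continuous in the point and the coordinate system. Theorem~\ref{thm:class} is the symplectic classification of the whole family. Its main content is that the action map, although defined by special formulas, is preserved by every symplectomorphism that maps leaves to leaves. As a consequence the integrable system remembers the coordinate system up to isometry. Along the way we find all global $S^1$ actions (Proposition~\ref{prop:circle}).

Several tools are borrowed. The description of the integrals by a $2\times2$ determinant goes back to Moser \cite{Moser}, and symmetry reduced actions were used for the Neumann system in \cite{Gurarie,DRVW}. Our proof that the actions separate fibres adapts the equilibrium problem that governs the zeros of Heine--Stieltjes polynomials \cite{MS,MR}. The logarithmic behaviour of actions at a separatrix is classical \cite{DMT}, and the use of locally defined circle actions as invariants is in the spirit of Zung \cite{Zung}.

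Section~\ref{sec:coords} recalls the separable coordinates, and Section~\ref{sec:red} constructs the reduced systems. The action map is studied in Section~\ref{sec:action}. Section~\ref{sec:walls} describes its singularities and the global symmetries. The classification is proved in Section~\ref{sec:class}. The Appendix shows that the classification up to diffeomorphism is much coarser.

\section{Orthogonally Separable Coordinate Systems on $S^{n}$}\label{sec:coords}

Throughout $n\ge2$. A \emph{bracketing} of $1,\dots,n+1$ is a collection of sets of at least two consecutive indices, called \emph{brackets}, such that any two are nested or disjoint and the outer bracket $o=\{1,\dots,n+1\}$ is one of them. The \emph{members} of a bracket $v$ are the maximal brackets properly contained in $v$ and the remaining indices of $v$. The latter are called \emph{single} members. A member is \emph{inner} if it is neither the first nor the last one. A bracket with only two indices is a \emph{pair}.

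\begin{defn}
A point $t\in K_{n+1}$ is a bracketing together with real \emph{semi-axes} $e^v_c$, one for each member $c$ of each bracket $v$, increasing strictly with $c$. For each $v$ they are taken up to $e\mapsto\alpha e+\beta$ with $\alpha>0$. If $o$ is the only bracket, $t$ is \emph{ellipsoidal}.
\end{defn}

For an index $i\in v$ we write $e^v_i$ for the semi-axis of the member containing $i$. The topology of $K_{n+1}$ is that of convergence of the ratios
\begin{equation}\label{eq:ratios}
\frac{e^v_j-e^v_i}{e^v_k-e^v_i}\in[0,1],\qquad i<j<k,
\end{equation}
where $v$ is the smallest bracket containing $i$ and $k$. This makes $K_{n+1}$ the Stasheff polytope, a closed cell of $\overline{M}_{0,n+2}(\R)$ whose interior consists of the ellipsoidal points \cite{Devadoss,SV}.

The \emph{gap} $a\in\{1,\dots,n\}$ is the position between the indices $a$ and $a+1$. It lies \emph{inside} every bracket containing both, and it is a gap \emph{of} the smallest such bracket $v=v(a)$. We put $I_a=(e^v_a,e^v_{a+1})$. A bracket with $k$ members has $k-1$ gaps.

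Let $\bm x\in S^n$ have no zero coordinate, and write $\rho_c=\sum_{i\in c}x_i^2$. The function $U_v(z)=\sum_{i\in v}x_i^2/(z-e^v_i)$ has exactly one zero $s_a\in I_a$ for each gap $a$ of $v$. Taking residues gives
\begin{equation}\label{eq:coords}
\frac{\rho_c}{\rho_v}=\frac{\prod_{v(a)=v}(e^v_c-s_a)}{\prod_{c'\ne c}(e^v_c-e^v_{c'})}
\end{equation}
for each member $c$ of $v$, and $x_i^2$ is the product of these ratios over the brackets containing $i$. Hence $(s_1,\dots,s_n)$ maps each open orthant of $S^n$ diffeomorphically onto $I_1\times\dots\times I_n$. This is the coordinate system belonging to $t$. By \cite{KM,SV}, every orthogonally separable coordinate system on $S^n$ is isometric to one of these, and the isometry classes are in bijection with $\overline{M}_{0,n+2}(\R)/S_{n+1}$.

The \emph{flip} of a bracket $v$ reverses the order of its members, leaves each member intact, and replaces $e^v$ by $-e^v$. It changes the coordinate system only by a permutation of the $x_i$.

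\section{Separation of Variables and Reduction}\label{sec:red}

Write $T^*S^n=\{(\bm x,\bm y):|\bm x|=1,\ \bm x\cdot\bm y=0\}$ and $\ell_{ij}=x_iy_j-x_jy_i$. For a bracket $v$ put $\lambda_v=(\sum_{i<j\in v}\ell_{ij}^2)^{1/2}$, and put $\lambda_c=0$ for a single member $c$. Define
\begin{equation}\label{eq:psi}
\psi_v(z)=\sum_{i<j\in v}\frac{\ell_{ij}^2}{(z-e^v_i)(z-e^v_j)}
=\sum_{c}\left(\frac{\lambda_c^2}{(z-e^v_c)^2}+\frac{F_c}{z-e^v_c}\right),
\qquad
F_c=\sum_{i\in c}\sum_{j\in v\setminus c}\frac{\ell_{ij}^2}{e^v_i-e^v_j},
\end{equation}
where $c$ runs over the members of $v$. In the ellipsoidal case the $F_c$ are the Uhlenbeck integrals. The condition $\psi_v=\lambda_v^2z^{-2}+O(z^{-3})$ determines $F_c$ for the first and the last member. So all the $\psi_v$ depend linearly on $n$ \emph{integrals}: $\lambda_v^2$ for each bracket and $F_c$ for each inner member. With $w_i=(x_i,y_i)^T$ the Cauchy--Binet formula gives
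\begin{equation}\label{eq:M}
\psi_v=\det M_v,\qquad
M_v(z)=\sum_{i\in v}\frac{w_iw_i^T}{z-e^v_i}=\begin{pmatrix}U_v&V_v\\V_v&W_v\end{pmatrix},
\qquad \lambda_v^2=\det\sum_{i\in v}w_iw_i^T .
\end{equation}

\begin{lem}\label{lem:sep}
The momenta $p_a$ conjugate to the $s_a$ satisfy
\begin{equation}\label{eq:sep}
4p_a^2+\psi_{v(a)}(s_a)=0,\qquad a=1,\dots,n.
\end{equation}
Given $(\bm s,\bm p)$, these equations determine the values of the $n$ integrals uniquely.
\end{lem}
\begin{proof}
Let $v=v(a)$. By \eqref{eq:coords}, $\partial x_i/\partial s_a$ equals $\frac12x_i/(s_a-e^v_i)$ for $i\in v$ and vanishes otherwise. Hence $p_a=\frac12V_v(s_a)$, and \eqref{eq:sep} follows from $U_v(s_a)=0$.

For uniqueness we compare two solutions, starting from the innermost brackets. Suppose that the $\lambda_c^2$ agree for the $k$ members of $v$. The difference of the two functions $\psi_v$ has only simple poles and is $O(z^{-2})$, so its numerator has degree at most $k-2$. It has $k-1$ zeros $s_a$. Thus the functions $\psi_v$ agree, and so do the values $\lambda_v^2$.
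\end{proof}

The integrals are therefore the separation constants. They Poisson commute and span the St\"ackel system of $t$. One of them is $\lambda_o^2=|\bm y|^2$, and $\lambda_o$ generates the $2\pi$-periodic geodesic flow. Reduction at $\lambda_o=1$ gives the compact connected symplectic manifold
\[
Q=\{\bm L=\bm x\wedge\bm y\}=\widetilde{Gr}(2,n+1),\qquad\dim Q=2n-2,
\]
on which $O(n+1)$ acts symplectically. For $n=3$ it is $S^2\times S^2$. The other integrals descend to the momentum map
\[
\Phi=\Phi_t=\big((\lambda_v^2)_{v\ne o},\,(F_c)_{c\text{ inner}}\big):Q\to\R^{n-1},
\]
which is invariant under the coordinate reflections. For any $\eta\in\R^{n-1}$ we write $\psi^\eta_v$ for the rational functions \eqref{eq:psi} obtained by giving these integrals the values $\eta$ and setting $\lambda_o=1$.

\begin{defn}
The \emph{leaves} of the reduced system $t$ are the connected components of the fibres of $\Phi_t$. Two reduced systems are \emph{symplectically equivalent} if a symplectomorphism of $Q$ maps the leaves of one onto the leaves of the other.
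\end{defn}

The leaves do not change if, as in \cite{NDD}, the integral $\ell_{a,a+1}^2$ of a pair is replaced by $\ell_{a,a+1}$. An equivalence is not required to respect the reflections, nor to induce a map between the images of the momentum maps.

\section{The Action Map}\label{sec:action}

\subsection{Bands and Actions}

The \emph{band} of the gap $a$ is the classically allowed region $B_a=\{s\in I_a:\psi_{v(a)}(s)<0\}$. The \emph{action map} $J=J_t=(J_1,\dots,J_n)$ is
\begin{equation}\label{eq:J}
J_a=\frac1\pi\int_{B_a}\sqrt{-\psi_{v(a)}(s)}\,ds=\frac2\pi\int_{B_a}|p_a|\,ds .
\end{equation}
It is a function of $\Phi$, it does not depend on the normalisation of the semi-axes, and for $n=3$ it is the action map of \cite{NDD}. From \eqref{eq:psi} we see that
\begin{equation}\label{eq:oneside}
J_a=0\quad\text{if all $i\in v(a)$ with $w_i\ne0$ lie on the same side of the gap $a$.}
\end{equation}
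For a pair $\{a,a+1\}$ we have $J_a=|\ell_{a,a+1}|$.

\begin{lem}\label{lem:bands}
Let $\lambda_v>0$. On the upper half plane $\psi_v$ has a holomorphic square root
\begin{equation}\label{eq:mu}
g_v(z)=\int\frac{d\mu_v(s)}{z-s},\qquad
\mu_v=\sum_c\lambda_c\,\delta_{e^v_c}+\frac1\pi\sqrt{\max(-\psi_v(s),0)}\,ds,\qquad\mu_v(\R)=\lambda_v .
\end{equation}
For each gap $a$ of $v$ the band $B_a$ is an interval. If it is non-empty, the zeros of $\psi_v$ in $I_a$ are simple, and on $I_a$ the boundary value of $g_v$ has argument $0$ to the left of $B_a$, argument $-\pi/2$ on $B_a$, and argument $-\pi$ to the right of $B_a$. If it is empty, $M_v$ vanishes at every zero of $\psi_v$ in $I_a$.
\end{lem}
\begin{proof}
The $w_i$ with $i\in v$ span $\R^2$. An eigenvalue of $M_v(z)$ with unit eigenvector $\zeta$ equals $\sum|w_i\cdot\zeta|^2/(z-e^v_i)$, so for $\operatorname{Im}z>0$ its argument lies in $(-\pi,0)$. Let $g_v$ be the square root of $\psi_v$ whose argument is the mean of the arguments of the two eigenvalues. It is holomorphic, $\operatorname{Im}g_v<0$, and $zg_v\to\lambda_v$ at infinity. The Herglotz representation and the Stieltjes inversion formula give \eqref{eq:mu}.

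On $I_a$ the matrix $M_v$ is real symmetric with negative definite derivative, so both eigenvalues decrease strictly. Hence $M_v$ is first positive definite, then indefinite, then negative definite, where some stages may be missing. This gives the three arguments. At a zero of $\psi_v$ with $M_v\neq0$, exactly one eigenvalue crosses zero, with non-zero speed. Such a zero is simple and bounds a non-empty band. If $M_v$ vanishes at a point of $I_a$, the indefinite stage is missing.
\end{proof}

If $\lambda_v=0$ then $\psi_v=0$ and we set $\mu_v=0$. Since $\psi_v\ge0$ to the left and to the right of all its poles, \eqref{eq:mu} and induction on $v$ give
\begin{equation}\label{eq:sum}
\lambda_v=\sum_{a\text{ inside }v}J_a,\qquad\text{in particular}\qquad J_1+\dots+J_n=1 .
\end{equation}
Thus $J$ takes values in the standard simplex $\Delta\subset\R^n$. We denote its corners by $\bm d_1,\dots,\bm d_n$.

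\begin{lem}\label{lem:cut}
Let $\alpha<\beta$ be real numbers other than the semi-axes of $v$, and suppose that $\psi_v(\alpha)>0$ and $\psi_v(\beta)>0$ at $\bm L\in Q$. Near the fibre through $\bm L$, the mass $\mu_v([\alpha,\beta])$ is an analytic function of $\Phi$, and it equals the sum of a fixed set of the $J_a$.
\end{lem}
\begin{proof}
The mass is $\frac1{2\pi i}\oint g_v\,dz$ over the circle with diameter $[\alpha,\beta]$. On this circle $\psi_v$ has no zeros or poles, so $g_v$ depends analytically on $\Phi$ there. In particular the signs of $g_v(\alpha)$ and $g_v(\beta)$ stay constant. By Lemma~\ref{lem:bands} they decide on which side of $\alpha$ and $\beta$ the neighbouring bands lie. The atoms are sums of actions by \eqref{eq:sum}.
\end{proof}

\subsection{Regular Fibres}

Let $Q^\circ\subset Q$ be the set of planes that lie in no coordinate hyperplane. Such a plane contains a unit vector $\bm x$ without zero coordinates, so Lemma~\ref{lem:sep} applies to it.

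\begin{lem}\label{lem:interior}
Suppose that all $J_a(\bm L)>0$.
\begin{enumerate}
\item If $F_i=0$ for a single member $i$ of $v$, then $i$ is inner and $\psi_v(e^v_i)<0$.
\item If $\bm L\in Q^\circ$, then $\Phi$ is a submersion at $\bm L$.
\end{enumerate}
\end{lem}
\begin{proof}
If $i$ is first or last, all terms of $F_i$ have the same sign. Then $F_i=0$ and $\lambda_v>0$ force $w_i=0$, and an action vanishes by \eqref{eq:oneside}. So $i$ is inner, and $\psi_v$ is regular at $e^v_i$, with a zero of some order $m\ge0$. Passing this point from right to left increases $\arg g_v$ by $m\pi/2$. Both adjacent bands are non-empty, so $\arg g_v\ge-\pi/2$ on the right and $\arg g_v\le-\pi/2$ on the left. Hence $m=0$ and $\arg g_v=-\pi/2$.

For the second claim, differentiate \eqref{eq:sep}. Each of the $n$ forms $8p_a\,dp_a+\psi_{v(a)}'(s_a)\,ds_a$ is a combination of the differentials of the $n$ integrals. None of them vanishes, because the zeros of $\psi_{v(a)}$ in $I_a$ are simple. They are therefore independent, and so are the differentials of the integrals.
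\end{proof}

We call $\bm L$ \emph{generic} if all $J_a>0$ and $F_i\ne0$ for all single members $i$. Since $w_i=0$ implies $F_i=0$, generic fibres lie in $Q^\circ$ and consist of Liouville tori.

\begin{lem}\label{lem:periodic}
Near a generic fibre each $J_a$ is analytic and has a $2\pi$-periodic flow.
\end{lem}
\begin{proof}
At a generic point $\psi_v$ tends to $+\infty$ at the semi-axis of a member that is a bracket, and it has a simple pole at the semi-axis of a single member. So each band ends in simple zeros or simple poles, with $\psi_v>0$ just outside, and Lemma~\ref{lem:cut} gives analyticity.

On a Liouville torus in $T^*S^n$ fix $(s_b,p_b)$ for $b\ne a$, and let $s_a$ oscillate in $B_a$ according to \eqref{eq:sep}. At a simple zero the curve $(s_a,p_a)$ turns smoothly. At a pole $e^v_i$ we replace $s_a$ by $\sigma=\pm|s_a-e^v_i|^{1/2}$. By \eqref{eq:coords} this gives a smooth chart across $x_i=0$, in which $p_\sigma^2=-\sigma^2\psi_v\to|F_i|\ne0$. So the curve crosses this hyperplane smoothly and $x_i$ changes sign. After two full oscillations the curve closes, and along it $\oint\bm y\cdot d\bm x=4\int_{B_a}|p_a|\,ds=2\pi J_a$. Thus $J_a$ is an action variable in the sense of the Liouville--Arnold theorem. Its flow commutes with the geodesic flow and descends to $Q$.
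\end{proof}

\subsection{The Action Simplex}

\begin{lem}\label{lem:inj}
If $J(\bm L)=J(\tilde{\bm L})$ then $\Phi(\bm L)=\Phi(\tilde{\bm L})$.
\end{lem}
\begin{proof}
By \eqref{eq:sum} the two points have the same $\lambda_v$. Fix $v$ with $\lambda_v>0$, and let $\mu,\tilde\mu$ be the two measures \eqref{eq:mu}. They have the same atoms, and these lie away from the bands. So $\nu=\mu-\tilde\mu$ has a compactly supported density with at worst inverse square root singularities, and $\nu(I_a)=0$ for every gap $a$ of $v$.

The potential $u(s)=\int\log|s-s'|\,d\mu(s')$ has derivative $\operatorname{Re}g_v$ on $I_a$. If $J_a>0$, then by Lemma~\ref{lem:bands} it increases up to the band, is constant on the band, and then decreases. So on $I_a$ the measure $\mu$ is carried by the set where $u$ is maximal, while $\tilde\mu$ has the same mass. Hence $\int_{I_a}u\,d\nu\ge0$, which is also true if $J_a=0$. In the same way $\int_{I_a}\tilde u\,d\nu\le0$. Subtracting and summing over $a$ gives
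\[
\iint\log|s-s'|\,d\nu(s)\,d\nu(s')\ge0 .
\]
If $\nu\ne0$ has compact support and total mass zero, and is a difference of measures of finite logarithmic energy, then this integral is negative \cite[Lemma~I.1.8]{ST}. Hence $\mu=\tilde\mu$, and so $\psi_v=\tilde\psi_v$.
\end{proof}

Let $\mathcal O_t\subset\R^{n-1}$ be the open set of those $\eta$ for which $\psi^\eta_{v(a)}$ is negative somewhere in $I_a$ for every $a$.

\begin{thm}\label{thm:simplex}
Let $n\ge2$. The map $K_{n+1}\times Q\to\Delta$, $(t,\bm L)\mapsto J_t(\bm L)$, is continuous. For every $t\in K_{n+1}$ it induces a homeomorphism from the image of the momentum map $\Phi_t(Q)$ onto the simplex $\Delta$, which maps $\mathcal O_t$ onto the interior of $\Delta$.
\end{thm}
\begin{proof}
Since ellipsoidal points are dense, it suffices for continuity to consider sequences $(t_m,\bm L_m)\to(t,\bm L)$ with $t_m$ ellipsoidal. Fix a gap $a$ and let $v=v(a)$ be its bracket for $t$. Normalise the semi-axes of $t_m$ so that the first and the last index of $v$ have the semi-axes given by $e^v$. Convergence of the ratios \eqref{eq:ratios} shows that the $i$-th semi-axis of $t_m$ tends to $e^v_i$ if $i\in v$, and to $\pm\infty$ otherwise. So the function $\psi_o$ of $(t_m,\bm L_m)$ converges pointwise on $I_a$ to the function $\psi_v$ of $(t,\bm L)$. By Fatou's lemma
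\[
\liminf_m J_{t_m,a}(\bm L_m)\ge J_{t,a}(\bm L)\qquad\text{for every }a.
\]
The actions sum to $1$ at every point, so all of them converge.

Now fix $t$. By Lemma~\ref{lem:inj} and compactness, $J$ induces a homeomorphism of $\Phi(Q)$ onto a compact subset of $\Delta$. Given $\eta\in\mathcal O_t$, choose $s_a\in I_a$ with $\psi^\eta_{v(a)}(s_a)<0$ and solve \eqref{eq:sep} for $p_a$. By Lemma~\ref{lem:sep} the point $(\bm s,\bm p)$ has $\lambda_o=1$ and $\Phi=\eta$. So $\mathcal O_t$ is exactly the part of $\Phi(Q)$ that is mapped to the interior of $\Delta$. It is non-empty, as we see from any unit covector with all $p_a\ne0$. Its image is closed in the interior of $\Delta$, and it is open by invariance of domain. Hence the image of $J$ contains the interior and equals $\Delta$.
\end{proof}

\begin{cor}\label{cor:linear}
Let $f$ be smooth near a generic torus, constant on the leaves, and suppose that $f$ generates a circle action. Then near this torus $f=\xi\cdot J$ for a unique $\xi\in\R^n$.
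\end{cor}
\begin{proof}
In action-angle coordinates, $f$ and the $J_a$ are affine functions of the actions. Since $J$ separates nearby tori and $\sum J_a=1$, the $J_a$ form a basis of the affine functions.
\end{proof}

\section{Walls and Global Symmetries}\label{sec:walls}

\subsection{Crossing a Wall}

A \emph{wall point} is a point of $Q^\circ$ at which all $J_a>0$ and $F_i=0$ for exactly one single member $i$. Let $Q^*$ be the open set of generic points and wall points. By Lemma~\ref{lem:interior} the wall points form a smooth hypersurface in $Q^*$ with local defining function $F_i$, and the bands $B_{i-1}$ and $B_i$ meet there.

\begin{lem}\label{lem:log}
As a generic point tends to a wall point with $F_i=0$, where $i$ is a member of $v$,
\[
\frac{dJ}{\log|F_i|}\longrightarrow\frac{(\bm d_i-\bm d_{i-1})\,dF_i}{2\pi\sqrt{-\psi_v(e^v_i)}}\ne0 .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cut}, $J_{i-1}+J_i$ and all other actions are smooth near the wall point. So we only need to consider $J_i$. Write $e=e^v_i$. For $s$ near $e$ we have
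\[
-\psi_v(s)=m(s)\,\frac{s-r}{s-e},\qquad F_i=m(e)(r-e),
\]
where $m>0$ and $r$ depend analytically on $\Phi$, and $r=e$ on the wall. Fix a small $\varepsilon>0$. The part of \eqref{eq:J} over $s\ge e+\varepsilon$ is analytic in $\Phi$, because the far end of $B_i$ is a simple zero or pole. In the remaining part the lower limit $\max(r,e)$ is either constant or a zero of the integrand, so we may differentiate under the integral sign. Since $d\psi_v=dF_i/(s-e)+O(1)$,
\[
dJ_i=-\frac{dF_i}{2\pi}\int_{\max(r,e)}^{e+\varepsilon}\frac{ds}{\sqrt{m(s)(s-e)(s-r)}}+O(1)
=\frac{\log|r-e|}{2\pi\sqrt{m(e)}}\,dF_i+O(1).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:continue}
Let $\Omega\subset Q^*$ be open and connected, and let $f:\Omega\to\R$ be continuous. Suppose that $f$ is a linear form in $J$ near each generic point, and that $df/\log|F_i|$ has a limit at each wall point. Then $f=\xi\cdot J$ on all of $\Omega$ for a single $\xi\in\R^n$.
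\end{lem}
\begin{proof}
Near a wall point we have $f=\xi^\pm\cdot J$ on the two sides, and we must show that $\xi=\xi^+-\xi^-$ vanishes. Equality of the two one-sided limits and Lemma~\ref{lem:log} give $\xi_{i-1}=\xi_i$. Continuity gives $\xi\cdot J=0$ on the wall. So $\xi\cdot J$ is a linear form in
\[
\bar J=(J_1,\dots,J_{i-2},\,J_{i-1}+J_i,\,J_{i+1},\dots,J_n)
\]
that vanishes on the wall. If $n=2$ then $\bar J=1$ and we are done. Otherwise delete the index $i$ to obtain $\bar t\in K_n$. The hyperplane $\{F_i=0\}\subset\R^{n-1}$ is the target of $\Phi_{\bar t}$, with the same functions $\psi^\eta_v$, and $\bar J$ is the action map of $\bar t$. As $\Phi$ is a submersion, it maps the wall onto an open subset of $\mathcal O_{\bar t}$. By Theorem~\ref{thm:simplex} for $\bar t$, the values of $\bar J$ on the wall fill an open subset of the smaller simplex. Hence $\xi=0$.
\end{proof}

\subsection{Pairs and Orthants}

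Let $\mathcal P$ be the set of gaps $a$ for which $\{a,a+1\}$ is a pair. The functions $\bm\ell=(\ell_{a,a+1})_{a\in\mathcal P}$ are constant on the leaves and generate a torus action on $Q$. The gaps of $o$ are not in $\mathcal P$, so by Theorem~\ref{thm:simplex} and the reflection symmetry the image of $\bm\ell$ is the cross-polytope $\sum|\ell_{a,a+1}|\le1$. For $\epsilon\in\{\pm1\}^{\mathcal P}$ define the \emph{orthant}
\[
Q_\epsilon=\{\epsilon_a\ell_{a,a+1}>0\text{ for all }a\in\mathcal P\}.
\]
If $\mathcal P$ is empty, the only orthant is $Q$.

\begin{lem}\label{lem:orthant}
Each orthant is connected, and its closure is given by $\epsilon_a\ell_{a,a+1}\ge0$. The set $Q_\epsilon\setminus Q^*$ is a finite union of submanifolds of codimension at least two.
\end{lem}
\begin{proof}
The momentum map of a torus action on a compact connected symplectic manifold has connected fibres \cite{Atiyah}. Since $\bm\ell(Q_\epsilon)$ is convex, $Q_\epsilon$ is connected. The union of the orthants is dense. If $\ell_{a,a+1}(\bm L)=0$, then some reflection of the $x_ax_{a+1}$-plane fixes $\bm L$ and changes only the sign $\epsilon_a$. This gives the closure.

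The set $Q_\epsilon\setminus Q^*$ is semi-algebraic, so we only need to bound its dimension. The set $Q\setminus Q^\circ$ has codimension two. The points of $Q^\circ$ where all $J_a>0$ and two of the $F_i$ vanish have codimension two by Lemma~\ref{lem:interior}. There remain the points of $Q^\circ$ with $J_a=0$ for some $a\notin\mathcal P$. Then $v=v(a)$ has at least three indices.

Represent such a point by $(\bm x,\bm y)$ with all $x_i\ne0$. We claim that $M_v(s_a)=0$. If $\lambda_v>0$, this follows from \eqref{eq:sep} and Lemma~\ref{lem:bands}. If $\lambda_v=0$, then $(y_i)_{i\in v}$ is a multiple of $(x_i)_{i\in v}$, and it follows from $U_v(s_a)=0$. Now fix $\bm x$. The equation $V_v(s_a)=0$ is a non-trivial linear condition on $\bm y$. The quadratic form $W_v(s_a)$ is non-degenerate in at least three of the variables $y_i$, so it does not vanish identically on this hyperplane. The two equations thus define a cone of codimension at least two. It is invariant under adding multiples of $\bm x$, so it also has codimension at least two in $\bm x^\perp$.
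\end{proof}

\subsection{Global Circle Actions}

The planes contained in a three-dimensional coordinate subspace form a sphere $S^2\subset Q$. We use two kinds of such spheres to test smoothness.

\begin{lem}\label{lem:spheres}
\begin{enumerate}
\item[(A)] Let $a<b$ be consecutive gaps of $v$. Choose one index in each of the three members next to them, and let $e_-<e_0<e_+$ be the semi-axes. On the corresponding sphere $J_a+J_b=1$ and
\begin{equation}\label{eq:top}
\psi_v=\frac{z-r}{(z-e_-)(z-e_0)(z-e_+)},
\end{equation}
where $r$ takes all values in $[e_-,e_+]$. The action $J_a$ is not smooth along the separatrix $r=e_0$, where it takes the value
\begin{equation}\label{eq:height}
h=\frac2\pi\arcsin\sqrt{\frac{e_0-e_-}{e_+-e_-}} .
\end{equation}
\item[(B)] Let the gap $a$ lie inside one of the two members of $v(b)$ next to the gap $b$. Choose the indices $a$, $a+1$ and an index of the other member. On the corresponding sphere $J_a=|\ell_{a,a+1}|$ and $J_b=1-J_a$.
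\end{enumerate}
If the restriction of $\xi\cdot J$ to the sphere is smooth near the separatrix in (A), or near the equator $\ell_{a,a+1}=0$ in (B), then $\xi_a=\xi_b$.
\end{lem}
\begin{proof}
In both cases all other actions vanish by \eqref{eq:oneside}, so that $\xi\cdot J=\xi_b+(\xi_a-\xi_b)J_a$. In (A), $(J_a,J_b)$ is the action map of the ellipsoidal system with $n=2$, the Euler top. Lemma~\ref{lem:log} shows that $dJ_a$ is unbounded near the separatrix. On the separatrix $J_a=\frac1\pi\int_{e_-}^{e_0}((s-e_-)(e_+-s))^{-1/2}ds=h$. In (B) the sum defining $\psi_{v(a)}$ has only the term with $\ell_{a,a+1}^2$, which gives $J_a=|\ell_{a,a+1}|$.
\end{proof}

For $n=3$ it was shown in \cite[Theorem~3]{NDD} that each pair gives a global $S^1$ action. There are no others, in any dimension.

\begin{prop}\label{prop:circle}
Let $f\in C^\infty(Q)$ be constant on the leaves and generate a circle action. Then $f$ is an affine function of $\bm\ell$.
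\end{prop}
\begin{proof}
Fix an orthant. By Lemma~\ref{lem:orthant} the set $Q_\epsilon\cap Q^*$ is connected and dense in $Q_\epsilon$. Corollary~\ref{cor:linear} and Lemma~\ref{lem:continue} give $f=\xi\cdot J$ on $\overline{Q_\epsilon}$. On the spheres of type (A), and on those of type (B) with $a\notin\mathcal P$, we have $\bm\ell=0$. So these spheres lie in $\overline{Q_\epsilon}$. By (A), $\xi_a$ is the same for all gaps of one bracket. By (B), its value for a bracket that is not a pair equals its value for the next larger bracket. Hence $\xi_a$ is the same for all $a\notin\mathcal P$, and on $Q_\epsilon$ the function $f$ equals an affine function $f_0$ of $\bm\ell$.

The flows of $f$ and of the components of $\bm\ell$ commute and are periodic, so they generate the action of a compact torus. The flow of $f-f_0$ therefore consists of isometries of a Riemannian metric. It is trivial on an open set, hence on the connected manifold $Q$. So $f=f_0$.
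\end{proof}

\section{Symplectic Classification}\label{sec:class}

We can now define the invariant and state the classification.

\begin{defn}
The \emph{marked simplex} of $t\in K_{n+1}$ is $\Delta$ together with the following data.
\begin{enumerate}
\item For any two consecutive gaps $a<b$ of one bracket, the \emph{mark} $h\bm d_a+(1-h)\bm d_b$, where the \emph{height} $h$ is given by \eqref{eq:height}.
\item For every corner $\bm d_b$, the face $\Delta_b$ spanned by $\bm d_b$ and all $\bm d_a$ such that $a$ lies inside one of the two members of $v(b)$ next to $b$.
\end{enumerate}
An isomorphism of marked simplices is a permutation of the corners that preserves these data.
\end{defn}

There is one height for each inner member. The heights are equivalent to the ratios of the lengths of consecutive intervals $I_a$. So for a fixed bracketing every choice of heights in $(0,1)$ is realised by exactly one $t$.

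\begin{thm}\label{thm:class}
Let $n\ge2$ and $t,t'\in K_{n+1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] The reduced systems of $t$ and $t'$ are symplectically equivalent.
\item[(ii)] There are a diffeomorphism $\phi$ of $Q$ and a permutation matrix $A$ with $J_{t'}\circ\phi=AJ_t$.
\item[(iii)] The marked simplices of $t$ and $t'$ are isomorphic.
\item[(iv)] $t'$ is obtained from $t$ by flips.
\item[(v)] The coordinate systems of $t$ and $t'$ are isometric.
\end{enumerate}
In particular, the symplectic equivalence classes of reduced systems are in bijection with the points of $\overline{M}_{0,n+2}(\R)/S_{n+1}$.
\end{thm}

We noted in Section~\ref{sec:coords} that (iv) implies (v). An isometry between the coordinate systems matches their St\"ackel systems and acts symplectically on $Q$, so (v) implies (i). The next two subsections prove the remaining implications.

\subsection{Invariance of the Action Map}

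\begin{prop}\label{prop:intrinsic}
If $\phi$ is a symplectic equivalence from $t$ to $t'$, then $J_{t'}\circ\phi=AJ_t$ for a permutation matrix $A$.
\end{prop}
\begin{proof}
We use primes for the objects belonging to $t'$, and write $J=J_t$ and $\tilde J=J_{t'}\circ\phi$.

By Proposition~\ref{prop:circle}, $\bm\ell'\circ\phi$ is an affine function of $\bm\ell$, and conversely. An affine isomorphism between cross-polytopes is a signed permutation. So $\phi$ maps each orthant $Q_\epsilon$ onto an orthant of $t'$. By Lemma~\ref{lem:orthant} the open set
\[
\Omega=Q_\epsilon\cap Q^*\cap\phi^{-1}(Q'^*)
\]
is connected and dense in $Q_\epsilon$.

If $\bm L$ and $\phi(\bm L)$ are both generic, then by Lemma~\ref{lem:periodic} and Corollary~\ref{cor:linear} each of $J$ and $\tilde J$ is a linear function of the other near $\bm L$. Suppose that $\bm L\in\Omega$ is a wall point while $\phi(\bm L)$ is generic. On one side of the wall $J$ is then a fixed linear function of $\tilde J$, which is smooth near $\bm L$. This contradicts Lemma~\ref{lem:log}. The same argument applies with $t$ and $t'$ exchanged, so the walls of the two systems coincide in $\Omega$.

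Near a wall point, $F_i$ and $F'_{i'}\circ\phi$ are thus defining functions of the same hypersurface, and $\log|F'_{i'}\circ\phi|/\log|F_i|\to1$. By Lemma~\ref{lem:log} for $t'$, the quotient $d\tilde J/\log|F_i|$ has a limit at that point. Lemma~\ref{lem:continue} now gives a matrix $A_\epsilon$ with $\tilde J=A_\epsilon J$ on $\Omega$, and hence on $\overline{Q_\epsilon}$.

By Theorem~\ref{thm:simplex} and the reflection symmetry, both $J$ and $\tilde J$ map $\overline{Q_\epsilon}$ onto $\Delta$. So $A_\epsilon\Delta=\Delta$, and $A_\epsilon$ is a permutation matrix. Finally let $\epsilon$ and $\hat\epsilon$ differ only at $a\in\mathcal P$. Then $J$ maps $\overline{Q_\epsilon}\cap\overline{Q_{\hat\epsilon}}$ onto the facet $J_a=0$. The two permutations agree on $n-1$ corners, so they are equal.
\end{proof}

This proves that (i) implies (ii).

\subsection{Recovering the Coordinate System}

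For $P\in\Delta$ write $a\sim_Pb$ if $\xi_a=\xi_b$ for every linear form $\xi\cdot J$ that is smooth near the fibre $J^{-1}(P)$. This relation is preserved by any pair $(\phi,A)$ as in (ii). So the next lemma shows that (ii) implies (iii).

\begin{lem}\label{lem:marks}
An interior point $P$ of the edge $[\bm d_a,\bm d_b]$ is a mark if and only if $a\sim_Pb$. The corner $\bm d_a$ belongs to $\Delta_b$ if and only if $a\sim_{\bm d_b}b$.
\end{lem}
\begin{proof}
If $P$ is a mark, its fibre contains the separatrix of a sphere of type (A), so $a\sim_Pb$ by Lemma~\ref{lem:spheres}. If $P$ is not a mark, we find a smooth sum of actions that contains exactly one of $J_a$ and $J_b$.

Suppose first that $v(a)\ne v(b)$. We may assume that $b$ is not inside $v(a)$. Then $\lambda_{v(a)}$ is positive on the fibre, hence smooth near it, and by \eqref{eq:sum} it is such a sum.

Now let $v(a)=v(b)=v$. We claim that $\psi_v(\beta)>0$ at some point $\beta$ between the two bands that is not a semi-axis. If $a$ and $b$ are not consecutive, a gap of $v$ between them has an empty band, and $\psi_v\not\equiv0$ gives the claim. If they are consecutive, Theorem~\ref{thm:simplex} for $n=2$ shows that the fibre meets a sphere of type (A). So $\psi_v$ is given by \eqref{eq:top} with $r\ne e_0$, and any $\beta$ between $r$ and $e_0$ will do. With $\alpha$ to the left of all semi-axes, Lemma~\ref{lem:cut} gives the required sum.

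For the second statement, let $a\ne b$ and $\bm d_a\in\Delta_b$. The equator of a sphere of type (B) lies in $J^{-1}(\bm d_b)$, so $a\sim_{\bm d_b}b$. Conversely, this fibre contains the $x_bx_{b+1}$-plane, so on it $\psi_v=1/((z-e_-)(z-e_+))$, where $v=v(b)$ and $I_b=(e_-,e_+)$. Take $\alpha$ just below $e_-$ and $\beta$ just above $e_+$. Then $g_v(\alpha)<0<g_v(\beta)$, so on nearby fibres the bands of the neighbouring gaps stay outside $[\alpha,\beta]$. Hence $\mu_v([\alpha,\beta])$ is the sum of the $J_a$ with $\bm d_a\in\Delta_b$. It is smooth by Lemma~\ref{lem:cut}, so no other $a$ is related to $b$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:class}]
It remains to show that the marked simplex determines $t$ up to flips. The edges that carry a mark join the corners into disjoint paths, some of which may be single corners. Each path lists the gaps of one bracket $v$ in order, up to reversal. Once a direction is chosen, the heights along the path determine the semi-axes $e^v$ up to normalisation.

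The corners of the faces $\Delta_b$, with $b$ on the path, are exactly the gaps inside $v$. So we know which brackets are members of which. A bracket $c$ that is a member of $v$ is next to the gap $b$ of $v$ precisely when the gaps inside $c$ are corners of $\Delta_b$. This fixes the position of $c$ in $v$, except that for a bracket with one gap we must choose which of its two positions comes first. All remaining positions are single members. The only choices made are one direction for each bracket, and changing such a choice is a flip. Thus (iii) implies (iv).
\end{proof}

\subsection{Examples}

For $n=3$ the theorem gives the following complete list of systems on $S^2\times S^2$, with the names used in \cite{NDD}. All heights range over $(0,1)$.
\begin{center}
\begin{tabular}{lll}
\hline
system & bracketing & moduli\\
\hline
ellipsoidal & $(1\ 2\ 3\ 4)$ & $(h_1,h_2)\sim(1-h_2,1-h_1)$\\
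prolate & $(1\ (2\ 3)\ 4)$ & $h\sim1-h$\\
oblate & $(1\ 2\ (3\ 4))$ & $h$\\
Lam\'e & $(1\ (2\ 3\ 4))$ & $h\sim1-h$\\
spherical & $(1\ (2\ (3\ 4)))$ & none\\
cylindrical & $((1\ 2)\ (3\ 4))$ & none\\
\hline
\end{tabular}
\end{center}
In the ellipsoidal case the two marks are the images of the elliptic-hyperbolic points. In the prolate case the mark is the image of the focus-focus points, and it gives the semi-toric height invariant. In \cite[Lemma~2]{NDD} the equivalence classes are parametrised by half of the pentagon. The table shows that one more identification is needed, and only one: the Lam\'e edge has to be folded in half.

The marks carry information that is contained neither in the smooth foliation nor in the momentum polytope. For instance, take $n=4$ and the bracketing $(1\ ((2\ 3)\ 4)\ 5)$, which has one height $h$. Let $\lambda=\lambda_{\{2,3,4\}}$. By Lemmas~\ref{lem:cut} and~\ref{lem:periodic} the functions $(\ell_{23},\lambda,J_1)$ are smooth on the dense open set $\lambda>0$ and generate a $T^3$ action there. For every $h$ they map $Q$ onto the same tetrahedron
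\[
|\ell_{23}|\le\lambda,\qquad 0\le J_1\le1-\lambda .
\]
By Proposition~\ref{prop:smooth} below the Liouville foliations are all diffeomorphic. Nevertheless the systems with $0<h\le\frac12$ are pairwise symplectically inequivalent. They are told apart by the position of a single point on the edge $\lambda=0$.

\section{Conclusion}

In every dimension, the reduced systems obtained from separation of variables on the sphere share one action simplex, and the simplex with its action map is a symplectic invariant. Finitely many heights and the faces $\Delta_b$ then determine the system. Within this family, no Taylor series and no analogue of the twisting index has to be added to obtain a complete list of invariants. The moduli space of Sch\"obel and Veselov is therefore also a moduli space of integrable systems.

Our classification compares members of the family with each other. It does not characterise them among all integrable systems with the same topology, where semi-global invariants such as those of \cite{DMT} must be taken into account. That wider part of the question raised in \cite{NDD} remains open.

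\appendix

\section{Appendix: Equivalence under Diffeomorphisms}

The vector fields used here are a version of master symmetries \cite{Fuchssteiner}.

\begin{prop}\label{prop:smooth}
If $t$ and $t'$ differ only in the semi-axes of the outer bracket, then a diffeomorphism of $Q$ maps the fibres of $\Phi_t$ onto the fibres of $\Phi_{t'}$. In particular all ellipsoidal systems on $S^n$ have diffeomorphic Liouville foliations.
\end{prop}
\begin{proof}
Join the two sets of outer semi-axes by a straight path $e_c(\theta)$. A dot denotes $\partial_\theta$ and a prime denotes $\partial_z$. Let $\chi$ be the interpolation polynomial with $\chi(e_c)=\dot e_c$. For an orthonormal frame $(\bm x,\bm y)$ write
\[
M=M_o=\sum_c\frac{G_c}{z-e_c},\qquad G_c=\sum_{i\in c}w_iw_i^T,\qquad\sum_cG_c=\mathrm{Id}.
\]
Since $M=z^{-1}\mathrm{Id}+O(z^{-2})$, there is a unique symmetric matrix polynomial $N(z)$ with
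\[
X=NM+MN-\chi M'=O(z^{-2}).
\]
Its coefficients are found recursively from the top degree, and they are polynomial in the $w_i$. Consider the time-dependent vector field
\[
\dot w_i=\big(\tfrac12\chi'(e_c)+N(e_c)\big)w_i,\qquad i\in c .
\]
The principal part of $X$ at $e_c$ is $\dot e_cG_c/(z-e_c)^2+\dot G_c/(z-e_c)$. Hence $\dot M=X$ and $\sum\dot G_c=0$. So the field is tangent to the compact manifold of orthonormal frames. It commutes with rotations of the frame and thus generates an isotopy of $Q$. Taking determinants gives
\[
\dot\psi_o=2(\tr N)\,\psi_o-\chi\psi_o',\qquad
\dot\psi_v=2\big(\chi'(e_c)+\tr N(e_c)\big)\psi_v\quad\text{for }v\subseteq c .
\]
Because $\dot\psi_o/\psi_o=O(z^{-1})$, the polynomial $2\tr N$ is the polynomial part of $\chi\psi_o'/\psi_o$, which depends only on $\theta$ and on the value of $\Phi$. The values of the momentum map therefore satisfy a closed ordinary differential equation with smooth coefficients. By uniqueness of its solutions the isotopy maps fibres onto fibres.
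\end{proof}

\end{document}
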